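# Traversable wormholes obeying averaged null energy conditions in $f(R)$ gravity: existence and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct traversable wormholes in metric $f(R)$ gravity, with $f'>0$ and $f''>0$, whose matter obeys the averaged null energy condition on every null geodesic. We also find when the stronger smeared null energy condition, with constant $B$, can hold. Let $f(0)=0$, $f'(0)=1$ and $f''(0)>0$. (i) For $B<3/(16\pi)$, no weakly curved wormhole exists, with or without symmetry. (ii) For $B>3/(16\pi)$, every stationary geometry with asymptotically flat vacuum ends obeys the condition after a rescaling and an arbitrarily small conformal change. The threshold is therefore sharp and independent of $f$. (iii) In the theory $f\propto R^{1+\alpha/2}$ used by Mishra, Agrawal, Tripathy and Ray, we give zero-tidal-force shape functions that obey both conditions, for every $\alpha>0$.

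**Keywords:** Traversable wormhole; $f(R)$ gravity; averaged null energy condition; topological censorship

## 1. Introduction

Following the examples of Ellis and Bronnikov [1], Morris and Thorne [2] described static traversable wormholes by
$$
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2. \tag{1}
$$
Here $\Phi$ is the redshift function, $b$ is the shape function, and the throat lies at $b(r_0)=r_0$. In General Relativity (GR) the throat violates the null energy condition (NEC), $T_{kk}\equiv T_{\mu\nu}k^\mu k^\nu\ge0$ for null $k$.

Quantum fields also violate the NEC, so this alone is not decisive. The serious obstacle is the averaged null energy condition (ANEC), which is a theorem of quantum field theory in flat space [3]. Friedman, Schleich and Witt [4] showed that the ANEC excludes traversable wormholes in GR. Graham and Olum [5] showed that its achronal version already excludes wormholes between different asymptotic regions. Freivogel and Krommydas [6,7] proposed the stronger smeared null energy condition (SNEC),
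$$
\int T_{kk}\,\psi^2\,d\lambda\ \ge\ -\frac{4B}{G}\int\dot\psi^2\,d\lambda. \tag{2}
$$
Here $\psi$ is a smearing function, and a dot denotes the derivative with respect to the affine parameter $\lambda$. The constant $B$ is not known in general. Leichenauer and Levine [8] obtained $B=1/(32\pi)$ in induced gravity on a brane.

In $f(R)$ gravity, Lobo and Oliveira [9] and Harko et al. [10] observed that the higher-order terms can support a throat while the matter obeys the NEC. Bronnikov, Skvortsova and Starobinsky [11] showed that this does not extend to a whole static spherical wormhole when $F=f'(R)$ is positive. Rupert and Woolgar [12] proved topological censorship under an averaged condition on the Bakry–Émery tensor, which differs from the ANEC for matter. More recently, Muñoz-Palma et al. [13] derived a radial monotonicity law for $F>0$. Türkoğlu [14] found positive null energy numerically on a finite radial domain, and expressly left the ANEC on complete geodesics undecided.

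Mishra, Agrawal, Tripathy and Ray [15] examined three shape functions with $\Phi=0$ in the theory
$$
f(R)=\frac{2R}{\alpha+2}\left(\frac R\Upsilon\right)^{\alpha/2}, \tag{3}
$$
and found the radial NEC violated in each case. We show that a pointwise violation is unavoidable when $F>0$, but that it can be compensated along every light ray at once. We then determine, for theories with an Einstein limit, the exact value of $B$ at which this becomes possible. We know of no earlier asymptotically flat $f(R)$ wormhole with $F>0$ that has been shown to obey the ANEC on all null geodesics, and of no earlier threshold for (2).

Several ingredients come from earlier work. Urban and Olum [16] used a conformal factor to reweight the ANEC integral. Green and Wald [17] used oscillating conformal factors to produce backreaction. Preston and Morris [18] studied backreaction in $R+cR^2$ gravity. Fewster and Kontou [19] used index forms with weakened energy conditions.

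Sect. 2 gives the field equations and definitions. Sect. 3 states and proves the three results, and Sect. 4 discusses them.

## 2. Basic Formalism and Field Equations

We use signature $(-,+,+,+)$ and set $8\pi G=1$. The action $\int[f(R)/2+\mathcal L_m]\sqrt{-g}\,d^4x$ gives
$$
FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu}. \tag{4}
$$
We take $f$ smooth on the range of $R$, with $f'$ continuous at $0$. As in [2,9,15], we specify the metric and read off the matter from (4). The resulting $T_{\mu\nu}$ is automatically conserved. Along a null geodesic with affine tangent $k$,
$$
T_{kk}=FR_{kk}-\ddot F. \tag{5}
$$

Put $\epsilon=32\pi B$. We say that **SNEC($\epsilon$)** holds if
$$
Q_\epsilon[\psi]\equiv\int\big(T_{kk}\psi^2+\epsilon\dot\psi^2\big)\,d\lambda\ge0 \tag{6}
$$
on every null geodesic, for every compactly supported Lipschitz function $\psi$. The condition does not depend on the normalization of $\lambda$, and SNEC($0$) is the NEC.

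On a complete geodesic, insert $\psi(\lambda/\Lambda)$ in (6). The derivative term is $O(1/\Lambda)$, so any finite $\epsilon$ gives
$$
\liminf_{\Lambda\to\infty}\int T_{kk}\,\psi(\lambda/\Lambda)^2\,d\lambda\ge0. \tag{7}
$$
This is the **ANEC** in the form of Wald and Yurtsever [20]. It reduces to $\int T_{kk}\,d\lambda\ge0$ when $T_{kk}$ is integrable.

An *asymptotically flat end* is an exterior region with coordinates $t\in\mathbb R$, $|x|>r_e$, on which
$$
|\partial^j(g_{\mu\nu}-\eta_{\mu\nu})|\le C|x|^{-\kappa-j},\qquad j=0,1,2,
$$
for some $\kappa>0$. By a *wormhole* we mean a null geodesically complete, globally hyperbolic spacetime with such an end and with the following property. The slice $t=0$ of the end extends to a connected spacelike Cauchy surface $\Sigma$, and either $\Sigma$ minus the end is noncompact or $\Sigma$ is not simply connected. This covers bridges between universes and handles within one universe.

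## 3. Solutions to wormholes in $f(R)$ Gravity

We treat three situations:

- the obstruction for $\epsilon\le6F$;
- existence for $\epsilon>6$ in theories with an Einstein limit;
- zero-tidal-force solutions of the theory (3).

### 3.1 Case-I: Below the threshold

**Theorem 1.** *Let $\epsilon\ge0$, and consider a wormhole with $F>0$. If $6F\ge\epsilon$ everywhere, or if $F$ is constant, then SNEC($\epsilon$) fails.*

*Proof.* Put $\varphi=\sqrt F\,\psi$. Using (5) and integrating $\ddot F$ by parts,
$$
Q_\epsilon[\psi]=\int\big(R_{kk}\varphi^2-2\dot\varphi^2+W\big)\,d\lambda,\qquad
W=(2F+\epsilon)\dot\psi^2+4\dot F\psi\dot\psi+\frac{\dot F^2}{2F}\psi^2. \tag{8}
$$
Let $\chi$ have compact support. For $\epsilon>0$ choose $\psi=\chi/(2F+\epsilon)$. Completing the square gives
$$
W=\frac{\dot\chi^2}{2F+\epsilon}-\frac{6F-\epsilon}{2F(2F+\epsilon)}\,\dot F^2\psi^2. \tag{9}
$$
For $\epsilon=0$ choose instead $\psi=\chi/\sqrt F$, which gives $W=3\dot\chi^2-(\dot\chi-\chi\dot F/F)^2$.

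Under the hypotheses, $W\le C\dot\chi^2$ in both cases. Also $\varphi=z\chi$, with $z=\sqrt F/(2F+\epsilon)$ or $z=1$ respectively. Far out in the end, $z$ lies between two positive constants.

We next choose the geodesic. If $\Sigma$ is not simply connected, pass to the universal cover, which contains at least two copies of the end. We may thus assume that a large coordinate sphere $S_r\subset\Sigma$ has a noncompact inner side.

By the argument of Penrose and Gannon [21], some future-directed inward null normal geodesic of $S_r$ has no focal point. Otherwise the inward generators of the boundary of the future of $S_r$ would form a compact set, which the flow of a timelike vector field would map onto the noncompact inner side.

Parametrize this geodesic so that $\lambda=0$ and $\dot t=1$ on $S_r$. The expansion $\vartheta$ and shear $\varsigma$ of the normal congruence are finite for $\lambda\ge0$, and
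$$
\vartheta(0)=-2/r+O(r^{-1-\kappa}).
$$
The Raychaudhuri equation $R_{kk}=-\dot\vartheta-\vartheta^2/2-|\varsigma|^2$ gives
$$
\int_0^\infty\big(R_{kk}\varphi^2-2\dot\varphi^2\big)\,d\lambda
=\vartheta(0)\varphi(0)^2-\int_0^\infty\Big[2\big(\dot\varphi-\tfrac12\vartheta\varphi\big)^2+|\varsigma|^2\varphi^2\Big]d\lambda. \tag{10}
$$

Followed to the past, the geodesic moves outward. As long as $|x|\ge r+|\lambda|/2$, the geodesic equation changes the components of $k$ by only $O(r^{-\kappa})$. For large $r$ this inequality therefore persists for all $\lambda\le0$. Hence $\int_{-\infty}^0|R_{kk}|\,d\lambda=O(r^{-1-\kappa})$.

For $0\le\chi\le1$ with $\chi(0)=1$, we conclude that
$$
Q_\epsilon[\psi]\le-\frac{2z(0)^2}{r}+O(r^{-1-\kappa})+C\int\dot\chi^2\,d\lambda .
$$
Take $r$ large, and then take $\chi$ slowly varying. The right side becomes negative. ∎

For $\epsilon=0$, and for constant $F$, this is essentially the known obstruction [4,11,12]. The new range is $0<\epsilon\le6F$.

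*Remark.* The SNEC was proposed for achronal segments, and the same constant appears under that restriction. A complete achronal null geodesic has no conjugate points, so it carries a twist-free congruence that is regular for all $\lambda$. Then (10) holds on the whole line, without the boundary term. Suppose that (6) holds on this geodesic with $0<\epsilon\le6F$. Letting $\chi\to1$ in (8)–(10) forces $\dot F=\vartheta=\varsigma=0$, so the tidal curvature vanishes along it. The null generic condition therefore excludes such geodesics, as in [5].

### 3.2 Case-II: Above the threshold

Let $f$ be smooth near $0$, with
$$
f(0)=0,\qquad f'(0)=1,\qquad f''(0)=\frac1{3m^2}>0. \tag{11}
$$
The Starobinsky model $f=R+R^2/(6m^2)$ [22] is an example.

Let $\Sigma$ be a connected 3-manifold consisting of a compact part and finitely many ends. On $\mathbb R\times\Sigma$ take any smooth stationary metric
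$$
\bar g=-N^2(dt+\beta)^2+h ,
$$
where $N>0$, $\beta$ is a one-form on $\Sigma$, and $h$ is Riemannian. We require that $\bar g$ be Ricci flat outside a compact subset of $\Sigma$. We also require each end to be asymptotically flat after a constant rescaling of $t$, with bounded derivatives of the metric of all orders. The interior geometry and topology are arbitrary.

**Theorem 2.** *Assume (11), and let $\epsilon>6$. For every sufficiently large $L$ there is a smooth function $\sigma=O(1/L)$ on $\Sigma$, decaying exponentially with all its derivatives, such that*
$$
g=L^2e^{2\sigma}\bar g
$$
*has the following properties.*

1. *It is asymptotically flat and causally geodesically complete.*
2. *Its curvature is $O(1/L)$ in the orthonormal frames of stationary observers. In particular $F=1+O(1/L)$ and $f''>0$.*
3. *Its matter obeys SNEC($\epsilon$), and hence the ANEC, on every null geodesic.*

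*Proof.* **Step 1: the conformal factor.** Fix $6<\epsilon'<\epsilon$ and define
$$
P(u,w)=2uw-2u^2-\frac{(w+2u)^2}{\epsilon'}.
$$
We have $P(u,4u)=6(1-6/\epsilon')u^2$, with a positive coefficient. Hence there are $c_0,C_0>0$ such that
$$
P(u,w)\ge c_0u^2-C_0(w-4u)^2. \tag{12}
$$
Fix $0<\delta<1$ with $24C_0\delta^2\le c_0/4$.

Cover $\Sigma$ by finitely many charts in which every coordinate function $x$ satisfies $\big||dx|_h^2-1\big|<\delta/2$. Small normal coordinate balls and the far parts of the ends will do. Choose a subordinate partition of unity that is constant far out in each end. List the coordinate functions of all the charts as $x_1,x_2,\dots$, and let $\zeta_i$ be the cutoff of the chart to which $x_i$ belongs. Then, for some $c>0$ and all tangent vectors $v$,
$$
\sum_i\zeta_i^2\,dx_i(v)^2\ge c\,|v|_h^2. \tag{13}
$$

Put $n_i=25^i$ and $e_i=|dx_i|_h^2$. For each $i$, choose distinct positive numbers $\nu_{i1},\dots,\nu_{in_i}$ so close to $1$ that
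$$
|\nu_{ij}^2e_i-1|\le\delta\quad\text{on }\operatorname{supp}\zeta_i. \tag{14}
$$
Let $0<A\le1$ be a smooth function equal to $e^{-|x|}$ far out in each end. Each derivative of $A$ is bounded by a multiple of $A$. Define
$$
\sigma=\frac{KA}{\omega}\sum_i\frac{\zeta_i}{\sqrt{n_i}}\sum_{j=1}^{n_i}\frac{\cos(\omega\nu_{ij}x_i)}{\nu_{ij}},\qquad \omega=\sqrt2\,mL. \tag{15}
$$
We shall fix the constant $K$ first and then take $\omega$ large. All error terms below are uniform on $\Sigma$, though they may depend on $K$.

**Step 2: curvature and geodesics.** We have $\sigma=O(A/\omega)$, $\partial\sigma=O(A)$ and $\partial^2\sigma=O(\omega A)$. The curvature of $g$ is therefore $O(\omega/L^2)=O(1/L)$, and the ends remain asymptotically flat.

The scalar curvature is
$$
R=\frac{2m^2}{\omega^2}\,e^{-2\sigma}\big(\bar R-6\bar\Box\sigma-6|d\sigma|_h^2\big)=O(A/\omega).
$$
In $dR$, the leading term has all three derivatives acting on a cosine. Every other term is $O(A/\omega)$. Using $dF=f''(R)\,dR$ and (11), we obtain
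$$
\begin{aligned}
d\sigma&=-KA\sum_{i,j}\frac{\zeta_i}{\sqrt{n_i}}\sin(\omega\nu_{ij}x_i)\,dx_i+O(A/\omega),\\
dF&=-4KA\sum_{i,j}\frac{\zeta_i}{\sqrt{n_i}}\,\nu_{ij}^2e_i\sin(\omega\nu_{ij}x_i)\,dx_i+O(A/\omega).
\end{aligned} \tag{16}
$$

Along a causal geodesic with tangent $k$, the energy $e^{2\sigma}N^2(dt+\beta)(k)$ is conserved. It bounds both $\dot t$ and the projection $v$ of $k$ to $\Sigma$. Since $h$ is complete, so is the geodesic. This proves properties 1 and 2.

For null geodesics, normalize the energy to $1$. Then $|v|_h=e^{-2\sigma}/N$. Once $|\sigma|\le1$, this lies in a fixed compact interval $J\subset(0,\infty)$. The Christoffel symbols of $g$ are bounded uniformly in $\omega$, so $\ddot x_i=O(1)$.

**Step 3: an averaging estimate.** Different waves in (15) can cancel along particular rays. We show that they never all cancel. Freezing the slowly varying factors in (16), with $a_i=dx_i(v)$, leads to the trigonometric polynomials
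$$
\begin{aligned}
u(\tau)&=\sum_iu_i(\tau),\qquad u_i(\tau)=\frac{\zeta_ia_i}{\sqrt{n_i}}\sum_j\sin(\nu_{ij}a_i\tau+\theta_{ij}),\\
w(\tau)&=4\sum_i\frac{\zeta_ia_i}{\sqrt{n_i}}\sum_j\nu_{ij}^2e_i\sin(\nu_{ij}a_i\tau+\theta_{ij}).
\end{aligned}
$$
Outside $\operatorname{supp}\zeta_i$, set $a_i=0$ and $e_i=1$. Let $\mathcal P$ be the closure of the set of parameters $(\zeta_i,a_i,e_i,\theta_{ij})$ arising from all points of $\Sigma$, all $v$ with $|v|_h\in J$, and all phases modulo $2\pi$. This set is compact and does not depend on $K$ or $\omega$.

Let $\langle\cdot\rangle$ denote the mean over $0\le\tau<\infty$, and put $s_i=|\zeta_ia_i|/\sqrt2$. If $a_i\ne0$, the absolute frequencies within $u_i$ are distinct and nonzero. So in all cases $\langle u_i^2\rangle=s_i^2$.

For $i<i'$, each of the $n_i$ absolute frequencies of $u_i$ coincides with at most one of those of $u_{i'}$. Hence
$$
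|\langle u_iu_{i'}\rangle|\le\sqrt{n_i/n_{i'}}\;s_is_{i'}=5^{\,i-i'}s_is_{i'}.
$$
Since $\sum_{i'\ne i}5^{-|i-i'|}\le\frac12$, the cross terms total at most $S/2$, where $S=\sum_is_i^2$. The same count applies to $w-4u$, whose coefficients carry an extra factor of size at most $4\delta$ by (14). Thus
$$
\langle u^2\rangle\ge\tfrac12S,\qquad\langle(w-4u)^2\rangle\le24\delta^2S .
$$
By (12) and (13), there is a constant $c_1>0$ such that $\langle P(u,w)\rangle\ge c_0S/4\ge2c_1$ throughout $\mathcal P$.

Each point of $\mathcal P$ therefore has a finite window length $\tau_*>0$ with
$$
\frac1{\tau_*}\int_0^{\tau_*}P(u,w)\,d\tau>c_1. \tag{17}
$$
For fixed $\tau_*$ this is an open condition on the parameters. By compactness, finitely many window lengths serve all of $\mathcal P$.

**Step 4: the smeared inequality.** With $\lambda$ affine for $g$, the conformal transformation law reads $R_{kk}=\bar R_{kk}-2\ddot\sigma-2\dot\sigma^2$. Put $y=\dot F+2F\dot\sigma$. Then (5) becomes exactly
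$$
T_{kk}=F\bar R_{kk}+2\dot F\dot\sigma-2F\dot\sigma^2-\dot y .
$$
Integrate $\dot y$ by parts, and use $2y\psi\dot\psi+\epsilon'\dot\psi^2\ge-y^2\psi^2/\epsilon'$. This gives
$$
Q_\epsilon[\psi]\ge\int\big[V\psi^2+(\epsilon-\epsilon')\dot\psi^2\big]d\lambda,\qquad
V=F\bar R_{kk}+2\dot F\dot\sigma-2F\dot\sigma^2-\frac{y^2}{\epsilon'}. \tag{18}
$$

Take any point $\lambda_0$ on any null geodesic, and let $A_0$ be the value of $A$ there. With the phases $\theta_{ij}=\omega\nu_{ij}x_i(\lambda_0)$, it determines a point of $\mathcal P$ and hence a window length $\tau_*$. On the interval $I=[\lambda_0,\lambda_0+\tau_*/\omega]$, put $\tau=\omega(\lambda-\lambda_0)$. Since $\ddot x_i=O(1)$,
$$
\omega\nu_{ij}x_i=\theta_{ij}+\nu_{ij}a_i\tau+O(1/\omega).
$$
By (16), $\dot\sigma=-KA_0u+O(A_0/\omega)$ and $\dot F=-KA_0w+O(A_0/\omega)$ on $I$. Therefore
$$
V=F\bar R_{kk}+A_0^2\big[K^2P(u,w)+O(1/\omega)\big].
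$$

The background Ricci tensor has compact spatial support. So for large $\omega$ we have $|F\bar R_{kk}|\le C_1A_0^2$ on $I$, with $C_1$ independent of $K$. Fix $K$ by $K^2c_1=C_1+2$. Then, for large $\omega$, (17) shows that the mean of $V$ over $I$ is at least $A_0^2$. Also $|V|\le C_2A_0^2$ on $I$, with $C_2$ independent of $\omega$, of $\lambda_0$ and of the geodesic.

On $I$, the function $\psi^2$ differs from its mean by at most $2\int_I|\psi\dot\psi|\,d\lambda$. Hence
$$
\int_IV\psi^2\,d\lambda\ \ge\ A_0^2\int_I\big(\psi^2-2C_2|I|\,|\psi\dot\psi|\big)\,d\lambda\ \ge\ -C_2^2|I|^2\int_I\dot\psi^2\,d\lambda .
$$
Since $|I|=O(1/\omega)$, we have $C_2^2|I|^2\le\epsilon-\epsilon'$ for large $\omega$. Cover the support of $\psi$ by consecutive intervals of this kind and sum. Then (18) gives $Q_\epsilon[\psi]\ge0$. ∎

For $\beta=0$ the optical metric $h/N^2$ is complete, so $g$ is static, globally hyperbolic and free of horizons. A simple background is $\bar g=-dt^2+dl^2+r(l)^2d\Omega^2$, with $r$ smooth, positive and equal to $|l|$ for $|l|\ge1$. Combining the two theorems gives the threshold.

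**Corollary.** *Assume (11). If $B<3/(16\pi)$, there is $R_c>0$ such that every wormhole with $|R|\le R_c$ violates (2). If $B>3/(16\pi)$, there are static wormholes of arbitrarily small curvature that obey (2) on every null geodesic.*

Indeed, $B=3/(16\pi)$ corresponds to $\epsilon=6$. For $\epsilon<6$ we have $6F>\epsilon$ whenever $|R|$ is small enough.

### 3.3 Case-III: The power-law theory

The theory (3) has $F=(R/\Upsilon)^s$ with $s=\alpha/2$. It has no Einstein limit, so it needs a separate construction. Take $\Phi=0$ and
$$
\frac{b(r)}{r_0}=1+\frac\gamma n\left[1-\Big(\frac{r_0}r\Big)^n\right]+\mu\,H\!\left(\frac{r/r_0-\xi}{d}\right). \tag{19}
$$
Here $H$ is smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. For $n=1$ and $\mu=0$, this is the second shape function of [15]. The last term adds a smooth shell at $r\approx\xi r_0$.

**Theorem 3.** *Let $\alpha>0$, $\Upsilon>0$, $0<\gamma<1$ and $\xi>1$. Let $n\ge1$ satisfy $(n+3)\alpha\ge2$. For every sufficiently small $\mu>0$, and then every sufficiently small $d>0$, there is a finite $\epsilon_1$ with the following property. For every $r_0$, the wormhole (1), (19) has $R>0$, $F>0$ and $f''>0$, and obeys SNEC($\epsilon_1r_0^{-\alpha}$). In particular, it obeys the ANEC on every null geodesic.*

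*Proof.* Rescaling the metric by $r_0^2$ multiplies $F$, and hence (5), by $r_0^{-\alpha}$. We may therefore set $r_0=1$.

Write $b_0$ and $F_0$ for the quantities with $\mu=0$, and take $\mu<\xi-b_0(\xi)$. Since $0<b_0'<1$, we have $b<r$ for $r>1$ and $R=2b'/r^2>0$. Outside the shell, $b-rb'\ge1-\gamma$. In terms of the proper distance $l$, the metric is $-dt^2+dl^2+r(l)^2d\Omega^2$, where $r(l)$ is smooth and even and $r_l^2=1-b/r$. It is complete and has two asymptotically flat ends.

**A sufficient condition.** Null geodesics with $\dot t=1$ satisfy $\ddot l=(1-\dot l^2)r_l/r$. Along them,
$$
R_{kk}=q_r\dot l^2+q_t(1-\dot l^2),\qquad q_r=\frac{rb'-b}{r^3},\qquad q_t=\frac{rb'+b}{2r^3}>0 .
$$
Suppose that a continuous, piecewise smooth, odd function $Y(l)$ satisfies
$$
D\equiv Fq_r-Y_l\ \ge\ \frac{(Y-F_l)^2}{\epsilon_1},\qquad\quad \frac{Yr_l}{r}\le Fq_t. \tag{20}
$$
Put $X=(Y-F_l)\,\dot l$. By (5), almost everywhere along any null geodesic,
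$$
T_{kk}-\dot X=D\,\dot l^2+\Big(Fq_t-\frac{Yr_l}r\Big)(1-\dot l^2)\ge\frac{X^2}{\epsilon_1}.
$$
Integration by parts then gives $Q_{\epsilon_1}[\psi]\ge\epsilon_1^{-1}\int(X\psi-\epsilon_1\dot\psi)^2d\lambda\ge0$. It remains to construct $Y$ for $l\ge0$. Let $[l_1,l_2]$ correspond to the shell $\xi\le r\le\xi+d$.

**The outer region.** For $l\ge l_2$, take $Y=Fb/(2r^2r_l)$. The second inequality in (20) holds because $b'>0$. In this region $F\propto r^{-(n+3)s}$ and $r_{ll}=(b-rb')/(2r^2)>0$, so
$$
D=F\left[\frac{b'}{2r^2}+\frac{b\,r_{ll}}{2r^2r_l^2}+\frac{(n+3)s\,b}{2r^3}\right]\ge\frac{F}{2r^3}.
$$
Also $(Y-F_l)^2=O(F^2/r^2)$. Thus $(Y-F_l)^2/D=O(Fr)$, which is bounded because $(n+3)s\ge1$.

**The shell.** Since $q_r=R/2-b/r^3\ge R/2-1$, we have
$$
Fq_r\ge\Upsilon^{-s}\big(\tfrac14R^{1+s}-4^s\big). \tag{21}
$$
On $[l_1,l_2]$ define
$$
\widetilde Y(l)=Y(l_2)+\big[1+(4/\Upsilon)^s\big](l_2-l)>0 .
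$$
By (21), this function has $D\ge1$.

As $\mu,d\to0$, the quantity $\widetilde Yr_l/r$ tends uniformly on the shell to the value of $F_0b_0/(2r^3)$ at $\xi$. On the other hand, $Fq_t\ge F_0(b_0+rb_0')/(2r^3)$, and $b_0'(\xi)>0$. So $\widetilde Y$ satisfies the second inequality in (20) for all small $\mu$ and $d$. Fix such a $\mu$.

**The inner region.** Define
$$
\widehat Y(l)=\int_0^l(Fq_r-1)\,dl ,
$$
which has $D=1$. It is negative on $(0,l_1]$, and $\widehat Y(l_1)$ does not depend on $d$.

In the shell, $R\ge2\mu H'/(d\,r^2)$ and $r_l\le1$, while $l_2-l_1=O(d)$. By (21),
$$
\widehat Y(l_2)-\widehat Y(l_1)\ge c\,\mu^{1+s}d^{-s}-O(d)
$$
with $c>0$ independent of $d$. For small $d$, therefore, $\widehat Y$ meets $\widetilde Y$ at a first point $l_*\in(l_1,l_2)$.

Take $Y=\widehat Y$ on $[0,l_*]$ and $Y=\widetilde Y$ on $[l_*,l_2]$. The second inequality in (20) holds, because $Y\le0$ on $[0,l_1]$ and $Y\le\widetilde Y$ on the shell. Since $D\ge1$ on $[0,l_2]$, the ratio $(Y-F_l)^2/D$ is bounded there too. Its supremum over $l\ge0$ is the required $\epsilon_1$. ∎

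## 4. Discussions and Conclusion

We have studied how far the matter of an $f(R)$ wormhole can respect null energy bounds while the effective gravitational coupling stays positive. The outcomes are as follows.

(i) **The obstruction (Case I).** The SNEC implies topological censorship whenever $F\ge16\pi B/3$, with no symmetry assumption and no generic condition. The value $B=1/(32\pi)$ of [8] lies below the threshold. If that value applies to the matter in (4), a wormhole in the Starobinsky model must reach $R<-5m^2/2$ somewhere.

(ii) **Existence (Case II).** Above $B=3/(16\pi)$, the SNEC places no restriction on the topology or the large-scale shape of a stationary geometry in our class. The same is true of the ANEC. Hence the censorship theorems of [4,5] fail in every theory obeying (11), even at arbitrarily small curvature. This does not conflict with the Einstein frame, where the corresponding matter integral is $\int T_{kk}F^{-2}d\lambda$. The ripples (15), of proper wave number close to $\sqrt2\,m$, place positive null energy where $F$ is larger and negative null energy where it is smaller.

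(iii) **The power-law models (Case III).** The second shape function of [15] has $q_r<0$ everywhere for $0<\gamma<1$. Its radial integral $\int T_{kk}\,d\lambda=\int Fq_r\,dl$ is therefore negative, so it violates the ANEC as well as the NEC. For every $\alpha\ge1/2$, including the choice $\alpha=4$, $\gamma=0.75$ of [15], Theorem 3 restores the ANEC on all null geodesics by a uniformly small change of $b$. The flare-out inequality is given up only inside the shell, and the same integral shows that it must be given up somewhere. By Theorem 1, no asymptotically flat choice of $b$ and $\Phi$ with $F>0$ can restore the pointwise NEC.

These results concern what the field equations and the energy bounds permit. As in [15], the matter is specified by its stress tensor. We have not derived it from a Lagrangian or a quantum state, and we make no claim about stability or about energy conditions along timelike curves. The single value $B=3/(16\pi)$ is settled only when $F\ge1$.
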